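\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{lmodern}
\usepackage[T5]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{props}[thms]{Proposition}
\newtheorem{lems}[thms]{Lemma}
\newtheorem{corls}[thms]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defns}[thms]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_2}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bx}{\mathbf x}
\newcommand{\bg}{\bar\gamma}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\allowdisplaybreaks

\begin{document}
\title[Singer's conjecture in ranks greater than five]
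{Singer's conjecture for the algebraic transfer\\ fails in every rank greater than five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_k=\F[x_1,\ldots,x_k]$, regarded as a module over the mod-2 Steenrod algebra $\A$, and let $QP_k=\F\otimes_{\A}P_k$. Singer conjectured that his algebraic transfer
$$\varphi_k:\Tor^{\A}_{k,k+n}(\F,\F)\longrightarrow (QP_k)_n^{GL_k}$$
is always surjective. Two counter-examples are known. Both have $k=6$ and were found by Ph\'uc with a computer.

We prove a product formula for the Peterson hit problem in any number of variables. When the binary expansion of $n+k$ has a sufficiently long gap, it expresses $(QP_k)_n$ as a direct sum of parabolically induced modules. It follows that a counter-example in one rank produces infinitely many in each higher rank. Starting from Ph\'uc's examples, we show that for every $k\geqslant7$ the conjecture fails in an explicit infinite set of degrees, and that $\varphi_k$ has cokernels whose dimension grows exponentially with $k$.
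\end{abstract}

\maketitle

%======================================
\section{Introduction}\label{s1}

The mod-2 cohomology of an elementary abelian 2-group of rank $k$ is the algebra $P_k=\F[x_1,\ldots,x_k]$ with $\deg x_i=1$. It carries commuting actions of the Steenrod algebra $\A$ and of the group $GL_k=GL_k(\F)$. For an $\A$-module $M$, put $QM=M/\A^+M$, where $\A^+$ is the augmentation ideal. The Peterson hit problem asks for the homogeneous components $(QP_k)_n$ of the $GL_k$-module $QP_k$. Singer \cite{si} related this problem to the Adams spectral sequence by means of the algebraic transfer
$$\varphi_k:\Tor^{\A}_{k,k+n}(\F,\F)\longrightarrow (QP_k)_n^{GL_k}.$$

The transfer is bijective for $k\leqslant2$ by Singer \cite{si} and for $k=3$ by Boardman \cite{bo}. For each $k\geqslant4$ it has a nonzero kernel in infinitely many degrees; see H\uhorn ng \cite{hu}. Its cokernel is the subject of the following conjecture.

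\begin{con}[Singer \cite{si}]\label{conj}
The homomorphism $\varphi_k$ is surjective in every rank $k$ and every degree $n$.
\end{con}

A proof for $k=4$ is announced by Ph\'uc in \cite{p2}. Sum \cite{su2} proposed a counter-example with $k=5$ and $n=108$, subject to the equality $\dim(QP_5)_{108}=2171$. Ph\'uc has since computed this dimension to be $2170$ and the proposed class to be zero (see \cite{p3} and \cite[Section 1]{p1}), so we make no use of that example. The known counter-examples are the following two, both obtained by machine computation.

\begin{thm}[Ph\'uc \cite{p1,p2}]\label{phuc}
The homomorphism $\varphi_6$ is not surjective in the degrees $n=36$ and $n=40$.
\end{thm}

Our main result extends this to all higher ranks and to infinitely many degrees, and shows that the failure can be arbitrarily large.

\begin{thm}\label{main}
For every $k\geqslant7$, Singer's conjecture fails in rank $k$ in infinitely many degrees. More precisely:

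{\rm i)} If $n_0\in\{36,40\}$, $N_1\geqslant16$ and $N_{i+1}\geqslant3N_i$ for $1\leqslant i<k-6$, then $\varphi_k$ is not surjective in the degree
$$n=n_0+\sum_{1\leqslant i\leqslant k-6}(2^{N_i}-1).$$

{\rm ii)} If $0\leqslant j\leqslant(k-6)/2$, then in infinitely many degrees the cokernel of $\varphi_k$ has dimension at least $\binom{k-6-j}{j}$.
\end{thm}

The binomial coefficients in Part ii) add up to the Fibonacci number $F_{k-5}$, so the largest of them grows exponentially with $k$.

It is convenient to dualize. Let $D_{k,n}$ be the dual space of $(QP_k)_n^{GL_k}$. Here $P_0=\F$, and components of negative degree are zero. An element of $D_{k,n}$ is represented by a linear form on $(P_k)_n$ which vanishes on $\A^+P_k$. The tensor product of such forms makes $D=\bigoplus D_{k,n}$ an algebra, and Singer \cite{si} proved that the dual transfer
$$\varphi^*:D\longrightarrow\Ext_{\A}^{*,*}(\F,\F)$$
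is a homomorphism of algebras. Its kernel, which is dual to the cokernel of the transfer, is therefore an ideal. The difficulty is to show that products in $D$ are nonzero, since this requires the construction of invariants in more variables. We obtain these invariants from the following product formula.

Let $G_l\subset GL_k$ be the stabilizer of the span of $x_1,\ldots,x_{k-l}$. It acts on $QP_{k-l}\otimes QP_l$ through its quotient $GL_{k-l}\times GL_l$.

\begin{thm}\label{prod}
For any integers $k\geqslant1$ and $m$, there is an integer $N$ with the following property. If $T$ is a positive multiple of $2^N$, then there is an isomorphism of $GL_k$-modules
$$(QP_k)_{m+T}\cong\bigoplus_{1\leqslant l\leqslant k}\Ind_{G_l}^{GL_k}\big((QP_{k-l})_{m+l}\otimes(QP_l)_{T-l}\big),$$
and the multiplication of $D$ gives an isomorphism
$$\bigoplus_{1\leqslant l\leqslant k}D_{k-l,m+l}\otimes D_{l,T-l}\longrightarrow D_{k,m+T}.$$
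\end{thm}

Lower bounds of this shape, obtained by translating products of $\A$-annihilated linear forms, go back to Crabb and Hubbuck \cite{ch} and were developed by Nam \cite{na1,na2}. For $m=1-k$ the theorem reads
$$\dim(QP_k)_{T-k+1}=(2^k-1)\dim(QP_{k-1})_{T-k+1}.$$
This is the inductive formula of Nam \cite{na1} and Sum \cite{su1}, who proved it under explicit conditions on the degree. For $k=5$ and $m=-2$ it reads
$$\dim(QP_5)_{T-2}=155\dim(QP_2)_{T-2}+310\dim(QP_3)_{T-3},$$
which is one of several formulas in rank five announced, with explicit ranges, by Sum \cite{su3}. Theorem \ref{prod} treats all $k$ and $m$ and determines the $GL_k$-module, which is what the transfer requires.

We do not estimate $N$ in Theorem \ref{prod}. For multiplication by the generator $h_N$ of $D_{1,2^N-1}$, a separate argument gives an explicit range.

\begin{thm}\label{expl}
Suppose that $k\geqslant1$, $r\geqslant2$, $0\leqslant n<2^r$ and $2^N\geqslant2^{2r+1}(k+1)$. Then multiplication by $h_N$ is a monomorphism $D_{k,n}\to D_{k+1,n+2^N-1}$.
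\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{phuc}, there is a nonzero $\zeta\in D_{6,n_0}$ with $\varphi^*(\zeta)=0$. All multiples of $\zeta$ lie in the kernel of $\varphi^*$.

i) Since $2^{16}\geqslant2^{13}\cdot7$, Theorem \ref{expl} with $r=6$ gives $\zeta h_{N_1}\ne0$. Suppose that $\zeta h_{N_1}\cdots h_{N_i}\neq0$. This element has rank $6+i$ and degree less than $2^{N_i+1}$. As $N_i\geqslant15+i$, we have $2^{N_{i+1}}\geqslant2^{3N_i}\geqslant2^{2N_i+3}(7+i)$. Theorem \ref{expl} with $r=N_i+1$ shows that its product with $h_{N_{i+1}}$ is nonzero. Part i) follows by induction.

ii) Put $D^s=\bigoplus_{0\leqslant q\leqslant s}D_{q,s-q}$. The elements $h_N$ and $h_{N-1}^2$ of $D^{2^N}$ have ranks $1$ and $2$. They are nonzero because their images in $\Ext_{\A}^{*,*}(\F,\F)$ are nonzero \cite{ad,si}. Fix $s$, and apply Theorem \ref{prod} in each rank $q\leqslant s+2$ with $m=s-q$. We find that the multiplication
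$$D^s\otimes\langle h_N,h_{N-1}^2\rangle\longrightarrow D^{s+2^N}$$
is injective for all large $N$.

Let $p=k-6-j$, so that $p\geqslant\max\{1,j\}$. Choose $N_1,\ldots,N_p$ in turn, each sufficiently large. Then the $2^p$ products $\zeta y_1\cdots y_p$ with $y_i\in\{h_{N_i},h_{N_i-1}^2\}$ are linearly independent. Exactly $\binom pj$ of them have rank $k$, and these all have degree $n_0+6-k+\sum_i2^{N_i}$. There are infinitely many choices for $N_p$. This proves Part ii).
\end{proof}

\begin{rem}
Theorem \ref{phuc} is the only input that depends on a computer. We quote it from the preprints \cite{p1,p2} and have not repeated the computation. Either of its two degrees suffices for the failure in all higher ranks. Theorems \ref{prod} and \ref{expl} are independent of it. By the argument above, they show that a counter-example in any rank $k_0$ implies Part ii) of Theorem \ref{main}, with $k_0$ in place of $6$, for every $k>k_0$. We do not decide Conjecture \ref{conj} for $k=5$.
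\end{rem}

Section \ref{s2} collects the facts on Steenrod operations that we need and gives a spanning set for the polynomial algebra. Theorem \ref{prod} is proved in Section \ref{s3} and Theorem \ref{expl} in Section \ref{s4}.

%======================================
\section{Background on the hit problem}\label{s2}

For a finite-dimensional $\F$-vector space $W$, let $S(W)$ be its symmetric algebra, with $W$ in degree $1$. Thus $P_k=S(W)$ for $W=\langle x_1,\ldots,x_k\rangle$. Elements of $\A^+S(W)$ are called \emph{hit}. We write $f\equiv g$ when $f+g$ is hit, and $[f]$ for the class of $f$ in $QS(W)$. For a multi-index $\beta$, the divided derivative $\partial_\beta$ is defined by $f(x+y)=\sum_\beta y^\beta\,\partial_\beta f(x)$.

\subsection{Weight vectors and Steenrod operations}\

\medskip
A monomial can be written uniquely as $u=u_0u_1^2u_2^4\cdots$ with square-free monomials $u_e$. Its \emph{weight vector} has entries $\omega_{e+1}(u)=\deg u_e$. Weight vectors are ordered lexicographically from the left. Multiplication by the $2^j$-th power of a monomial does not change $\omega_1,\ldots,\omega_j$.

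For $t\geqslant1$, the formulas
$$\gamma_t(x)=x+x^{2^t},\qquad\bg_t(x)=x+x^{2^t}+x^{2^{2t}}+\cdots\qquad(x\in W)$$
define mutually inverse automorphisms of the completion of $S(W)$. Let $\gamma_t^i$ and $\bg_t^i$ be their components raising degree by $i(2^t-1)$. Then $\gamma_t^i$ is the action of the Milnor basis element $Sq(0,\ldots,0,i)$, with $i$ in position $t$, and $\bg_t^i$ is the action of its conjugate \cite{mi}.

In particular $\gamma_1^i=Sq^i$. The conjugate squares generate $\A$, so every hit polynomial has the form $\sum_{i>0}\bg_1^i(v_i)$. The operation $\gamma_t^1=\bg_t^1$ is the derivation which sends $x\in W$ to $x^{2^t}$.

The next lemma is standard. Part i) is the $\chi$-trick of Wood \cite{wo}.

\begin{lems}\label{ops}
Let $g,h,u,v$ be homogeneous polynomials.

{\rm i)} $g\,\bg_t^i(h)\equiv\gamma_t^i(g)\,h$. In particular, $g\,\bg_t^i(h)$ is hit if $i>\deg g$.

{\rm ii)} $\bg_t^{2^ji}(uv^{2^j})=\sum_{0\leqslant e\leqslant i}\bg_t^{2^je}(u)\,(\bg_t^{i-e}v)^{2^j}$.

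{\rm iii)} If $u$ is a monomial with all exponents less than $2^j$ and $i>0$, then every monomial of $\bg_t^i(u)$ has smaller $(\omega_1,\ldots,\omega_j)$ than $u$.
\end{lems}

\begin{proof}
For i), take homogeneous components in $\gamma_t(g\,\bg_t(h))=\gamma_t(g)h$, and note that $\gamma_t^i(g)=0$ for $i>\deg g$. Part ii) holds because $\bg_t$ is a ring homomorphism.

A term of $\bg_t^i(u)$ arises from $u_0u_1^2\cdots u_{j-1}^{2^{j-1}}$ by replacing at least one factor $x^{2^e}$ by some $x^{2^{e'}}$ with $e'>e$. Take the least $e$ for which this happens. Then $\omega_1,\ldots,\omega_e$ are unchanged and $\omega_{e+1}$ decreases. This proves iii).
\end{proof}

For a subspace $X\subset W$ of dimension $l$, the Dickson polynomial $V_X(z)=\prod_{a\in X}(z+a)$ has the form $\sum_{0\leqslant t\leqslant l}c_tz^{2^t}$ with $c_t\in S(X)$ and $c_l=1$.

\begin{lems}\label{dick}
Let $x_1,\ldots,x_l$ be a basis of $X$, where $l\geqslant0$. For $z\in W$ and $v\in S(W)$,
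$$x_1\cdots x_l\,(V_X(z)v)^2=\sum_{0\leqslant t\leqslant l}\bg_{t+1}^1\big(z\,x_1\cdots x_l\,(c_tv)^2\big).$$
\end{lems}

\begin{proof}
The derivation $\sum_tc_t^2\bg_{t+1}^1$ sends $y\in W$ to $V_X(y)^2$, so it kills $x_1,\ldots,x_l$. Apply it to $zx_1\cdots x_lv^2$, and use that derivations commute with multiplication by squares.
\end{proof}

\subsection{Results of Wood, Kameko and Lannes}\

\medskip
Let $\alpha(n)$ be the sum of the binary digits of $n$, and let $\mu(n)$ be the least $c\geqslant0$ with $\alpha(n+c)\leqslant c$. Put $\bx=x_1\cdots x_l$. Let $\kappa:P_l\to P_l$ be the linear map which sends a monomial $\bx v^2$ to $v$ and all other monomials to $0$.

\begin{thms}[Wood \cite{wo}, Kameko \cite{ka}]\label{wk}
If $\mu(n)>l$, then $(QP_l)_n=0$. The map $\kappa$ induces a surjection $(QP_l)_{2n+l}\to(QP_l)_n$, which is bijective if $\mu(2n+l)=l$.
\end{thms}

\begin{corls}\label{stab}
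Let $l,j\geqslant1$, and let $T$ be a positive multiple of $2^{j+2l}$. A monomial of degree $T-l$ in $P_l$ is hit unless all its exponents are congruent to $-1$ modulo $2^j$. The map $v\mapsto\bx^{2^j-1}v^{2^j}$ induces an isomorphism $(QP_l)_{T/2^j-l}\to(QP_l)_{T-l}$.
\end{corls}

\begin{proof}
For $0\leqslant i<j$ and $0\leqslant c<l$ we have
$$\alpha(T/2^i-l+c)\geqslant2l+1-\alpha(l-c-1)>c.$$
Hence $\mu(T/2^i-l)\geqslant l$. By Theorem \ref{wk}, $\kappa^j$ induces an isomorphism from $(QP_l)_{T-l}$ to $(QP_l)_{T/2^j-l}$. Both assertions follow.
\end{proof}

For vector spaces $Z,X$ and $a\in\Hom(Z,X)$, let $\tau_a:S(Z)\to S(Z)\otimes S(X)$ be the algebra homomorphism given on $Z$ by $z\mapsto z+a(z)$.

\begin{thms}[Lannes \cite{la}]\label{lannes}
Every $\A$-linear map $\theta:S(Z)\to S(X)$ which lowers degree by $n\in\mathbb Z$ has a unique expression
$$\theta=\sum_{a\in\Hom(Z,X)}(\xi_a\otimes1)\circ\tau_a,$$
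where the $\xi_a$ are linear forms on $(QS(Z))_n$.
\end{thms}

For $n\geqslant0$ this restates, for maps into $\Sigma^n\F\otimes S(X)$, the following computation of the $T$-functor: the left adjoint of $-\otimes S(X)$ on unstable modules takes $S(Z)$ to $\prod_aS(Z)$, by the map adjoint to the $\tau_a$. See also \cite[Chapter 3]{sc}. The case $n=0$ is due to Adams, Gunawardena and Miller \cite{agm}. For $n<0$ the assertion is that $\theta=0$, and this follows from $\theta(g)^2=\theta(Sq^{\deg g-n}g)=0$.

We shall use the dual statement. Let $X\subset W$ have basis $x_1,\ldots,x_l$, where $l\geqslant1$. Consider the $\A$-modules
$$\widehat P=S(W)[\bx^{-1}],\qquad\widehat P'=\sum_{1\leqslant i\leqslant l}S(W)[(\bx/x_i)^{-1}]\subset\widehat P.$$
If $Z$ is a complement of $X$ in $W$, then $\widehat P=S(Z)[x_1^{\pm1},\ldots,x_l^{\pm1}]$. For $G\in\widehat P_m$, let $\res_ZG\in(QS(Z))_{m+l}$ be the class of the coefficient of $\bx^{-1}$ in $G$.

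\begin{corls}\label{loc}
For every $m\in\mathbb Z$, the maps $\res_Z$ induce an isomorphism
$$\res:\big(Q(\widehat P/\widehat P')\big)_m\longrightarrow\bigoplus_{Z:\,Z\oplus X=W}(QS(Z))_{m+l}.$$
\end{corls}

\begin{proof}
For $i>0$ we have $Sq^i(x^{-1-i})=\binom{2i}{i}x^{-1}=0$. So $\res_Z$ vanishes on $\A^+\widehat P$ by the Cartan formula. It clearly vanishes on $\widehat P'$.

Fix a complement $Z_0$. Then $\widehat P/\widehat P'=S(Z_0)\otimes H$, where $H$ has as basis the Laurent monomials in $x_1,\ldots,x_l$ with all exponents negative. For $\eta\in H$ and $p\in S(X)$, let $\langle\eta,p\rangle$ be the coefficient of $\bx^{-1}$ in $\eta p$. This pairing is perfect in complementary degrees and vanishes on $\A^+(H\otimes S(X))$.

The formula $\lambda(g\otimes\eta)=\langle\eta,\theta(g)\rangle$ matches the linear forms $\lambda$ on $(S(Z_0)\otimes H)_m$ with the linear maps $\theta:S(Z_0)\to S(X)$ lowering degree by $m+l$. The form $\lambda$ kills the hit elements exactly when $\lambda(Sq^ig\otimes\eta)=\lambda(g\otimes\chi(Sq^i)\eta)$ for all $i,g,\eta$, where $\chi$ is the conjugation of $\A$. This says that $\theta$ is $\A$-linear.

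The complements of $X$ are the graphs $Z_a=\{z+a(z):z\in Z_0\}$, $a\in\Hom(Z_0,X)$. If we identify $Z_a$ with $Z_0$ by projection, then $\theta=(\xi\otimes1)\tau_a$ corresponds to $\lambda=\xi\circ\res_{Z_a}$. By Theorem \ref{lannes}, the dual of $\res$ is bijective.
\end{proof}

\subsection{A spanning set for $P_l$}\

\medskip
Let $J_r\subset P_l$ be the sum of the images of the operations $\bg_t^{2^j}$ with $t\geqslant1$ and $j\geqslant r$. By Lemma \ref{ops}, if $g$ is a homogeneous polynomial, possibly in more variables, then
\begin{equation}\label{eqJ}
g\,w^{2^a}\equiv0\quad\text{whenever }w\in J_r,\ a\geqslant0\text{ and }2^r>\deg g.
\end{equation}

\begin{props}\label{span}
Let $l\geqslant1$ and $0\leqslant r<R$. Modulo $J_r$, the space $P_l$ is spanned by the monomials of the following two types:

{\rm a)} $u\,\bx^{2^R-2^r}v^{2^R}$, where all exponents of $u$ are less than $2^r$;

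{\rm b)} monomials in which some exponent is less than $2^{R+l}$.
\end{props}

\begin{proof}
We use induction on $(\omega_1,\ldots,\omega_R)$. A monomial which is not of type a) has the form $w=u\,(x_Iy^2)^{2^j}$, where $r\leqslant j<R$, all exponents of $u$ are less than $2^j$, and $x_I=\prod_{e\in I}x_e$ for a proper subset $I$ of $\{1,\ldots,l\}$.

Choose $i\notin I$, and let $X$ be the span of the $x_e$ with $e\in I$. Division with remainder gives $y=V_X(x_i)y_1+y_0$, where $y_0$ has degree less than $2^{|I|}$ in $x_i$. In each monomial of $u(x_Iy_0^2)^{2^j}$ the exponent of $x_i$ is less than $2^{j+l}$, so these monomials are of type b).

By Lemma \ref{dick}, $x_I(V_X(x_i)y_1)^2$ is a sum of terms $\bg_t^1(v_t)$ with $v_t\in P_l$. By Lemma \ref{ops}(ii),
$$u\,(\bg_t^1v_t)^{2^j}=\bg_t^{2^j}\big(uv_t^{2^j}\big)+\bg_t^{2^j}(u)\,v_t^{2^j}.$$
The first term on the right lies in $J_r$. By Lemma \ref{ops}(iii), every monomial of the second has smaller $(\omega_1,\ldots,\omega_j)$ than $w$, so the inductive hypothesis applies to it.
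\end{proof}

%======================================
\section{Proof of Theorem \ref{prod}}\label{s3}

Fix $k$ and $m$, and write $P_k=S(W)$. We shall filter the polynomials of degree $m+T$ by the number of variables whose exponents are allowed to grow with $T$, and identify the quotients of this filtration with the summands in the theorem.

If the theorem were false, it would fail for all terms of some sequence $T_1,T_2,\ldots$ of positive integers with $2^\nu\mid T_\nu$. We therefore fix an arbitrary sequence with this divisibility property and prove the conclusion for $T=T_\nu$ when $\nu$ is large.

A \emph{family} is a sequence, indexed by $\nu$, of homogeneous polynomials or of their classes. Two families are identified if they agree for all large $\nu$, and every assertion about families is meant to hold for all large $\nu$. The index $\nu$ is omitted from the notation. A polynomial which does not depend on $\nu$ is called \emph{fixed}. Subspaces of $W$, and the integers $a,j,r,R$ below, never depend on $\nu$. Thus Corollary \ref{stab} applies to $T/2^a$ for all $a$ and $j$.

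\subsection{The homomorphisms $\rho_Z$}\

\medskip
Let $Z\subset W$ have codimension $l\geqslant1$, and choose a complement $X$. Then $S(W)=S(Z)\otimes S(X)$, and we identify $S(X)$ with $S(W/Z)$. By the Cartan formula, taking the component of bidegree $(m+l,T-l)$ induces a linear map
$$\rho_Z:(QP_k)_{m+T}\longrightarrow(QS(Z))_{m+l}\otimes(QS(W/Z))_{T-l}.$$
Let $\cM_Z$ be the space of families of elements of the target.

\begin{lems}\label{rho}
{\rm i)} For large $\nu$, the map $\rho_Z$ does not depend on $X$.

{\rm ii)} If $g$ is fixed and $w$ is a family in $S(Y)$, where $Y+Z\neq W$, then $\rho_Z(gw)=0$.

{\rm iii)} If $g$ is fixed, $\deg g<m+2^Rl$ and $2^R>m+l$, then $\rho_Z(gh^{2^R})=0$ for every family $h$.

In {\rm ii)} and {\rm iii)} the products are assumed to have degree $m+T$.
\end{lems}

\begin{proof}
i) Let $x_1,\ldots,x_l$ be a basis of $X$. Another complement $X'$ has a basis $x_i+z_i$ with $z_i\in Z$. The space $(P_k)_{m+T}$ is spanned by the products
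$$f\cdot w(x+z)=\sum_\beta fz^\beta\,\partial_\beta w(x),$$
with $f\in S(Z)$ and $w$ a monomial. Apply the map defined by $X$. The term with $\beta=0$ gives the value of the map defined by $X'$.

Choose $j\geqslant1$ with $2^j>m+l$. Another term can contribute only if $0<|\beta|<2^j$. The coefficient of $x_1^{e_1}\cdots x_l^{e_l}$ in $\partial_\beta w$ is a multiple of $\prod_i\binom{e_i+\beta_i}{\beta_i}$, and this is even if every $e_i$ is congruent to $-1$ modulo $2^j$. By Corollary \ref{stab}, the term contributes zero.

ii) Choose the basis of $X$ so that $Y\subset Z+\langle x_1,\ldots,x_{l-1}\rangle$. The exponent of $x_l$ in any monomial of $gw$ is at most $\deg g$. Apply Corollary \ref{stab} with $2^j>\deg g+1$.

iii) As $2^R>m+l$, only the monomials of $h$ lying in $S(X)$ contribute. By Corollary \ref{stab}, a contributing monomial of $g$ has degree $m+l$ in $Z$ and degree at least $2^R-1$ in each $x_i$. Its degree is then at least $m+2^Rl$, which is impossible.
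\end{proof}

\begin{defns}
For $0\leqslant l\leqslant k$, let $\cL_l$ be the space of families of degree $m+T$ spanned by the hit families and by the products $gw$, where $g$ is fixed and $w$ is a family in $S(X)$ for some $X\subset W$ with $\dim X\leqslant l$. If $\dim X=l\geqslant1$, let $\cL(X)$ be spanned by $\cL_{l-1}$ and by the products $gw$ with $w$ in $S(X)$.
\end{defns}

Thus $\cL_k$ consists of all families of degree $m+T$, and $\cL_0$ consists of the hit ones because $T\to\infty$. Let $Z$ have codimension $l$. By Lemma \ref{rho}(ii), $\rho_Z$ vanishes on $\cL_{l-1}$. For $\dim X=l$, it also vanishes on $\cL(X)$ unless $Z\oplus X=W$.

\subsection{Computation of $\cL(X)/\cL_{l-1}$}\

\medskip
In this subsection $X\subset W$ has basis $x_1,\ldots,x_l$, where $l\geqslant1$. We use the notation $\bx$, $\widehat P$, $\widehat P'$ of Corollary \ref{loc}.

\begin{lems}\label{small}
Let $gh^{2^a}$ have degree $m+T$, where $g$ is fixed, $\deg g<m+2^al$, and $h$ is a family in $S(X)$. Then
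$$gh^{2^a}\equiv\sum_{1\leqslant i\leqslant l}gh_i^{2^a},$$
where $h_i$ is a family in $S(X)$ whose degree in $x_i$ is bounded independently of $\nu$. In particular $gh^{2^a}\in\cL_{l-1}$.
\end{lems}

\begin{proof}
We may assume $h\neq0$. Then $\deg h=T/2^a-c$ for an integer $c<l$. Choose $r<R$ with $2^r>\deg g$ and $2^R>2^rl-c$, and apply Proposition \ref{span} to $h$. Modulo $2^R$, the degree of a monomial of type a) is congruent to an integer between $-2^rl$ and $-l$. It is therefore not congruent to $-c$. So only monomials of type b) occur, and the lemma follows from \eqref{eqJ}.
\end{proof}

Let $G\in\widehat P_m$ be fixed, and let $R$ be large in terms of $G$. For a family $v$ in $S(W)$ of degree $T/2^R-l$, put
$$\Phi_R(G,v)=G\cdot(\bx v)^{2^R}.$$
This is a family of polynomials of degree $m+T$. It lies in $\cL(X)$ if $v$ lies in $S(X)$. If $Z$ is a complement of $X$ and $\bar v$ is the image of $v$ in $S(W/Z)=S(X)$, then
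\begin{equation}\label{eqres}
\rho_Z\Phi_R(G,v)=\res_ZG\otimes[\bx^{2^R-1}\bar v^{2^R}].
\end{equation}
Indeed, for $2^R>m+l$ we may replace $v$ by $\bar v$. Write $G=\sum_ef_ex_1^{e_1}\cdots x_l^{e_l}$ with $f_e\in S(Z)$. For large $R$, each term with $e\neq(-1,\ldots,-1)$ has an exponent which is not congruent to $-1$ modulo $2^R$. By Corollary \ref{stab}, such a term contributes zero.

\begin{lems}\label{hitv}
Let $G\in\widehat P_m$ be fixed, and let $R$ be sufficiently large in terms of $G$. Suppose that $X\subset Y\subset W$ and that $v$ is a family in $\A^+S(Y)$. Then, modulo hit families, $\Phi_R(G,v)$ is a finite sum of products $gh^{2^R}$, where $g$ is fixed, $\deg g<m+2^Rl$, and $h$ is a family in $S(Y)$.
\end{lems}

\begin{proof}
Write $G=g_0\bx^{-2^r}$ with $g_0$ a polynomial. Let $R>r$ satisfy $2^R>\deg g_0$, and put $u=\bx^{2^R-2^r}$. Then $\Phi_R(G,v)=g_0uv^{2^R}$ and $\deg(g_0u)=m+2^Rl$.

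Write $v=\sum_{i>0}\bg_1^i(v_i)$ with $v_i\in S(Y)$. By Lemma \ref{ops}(i), each $g_0\,\bg_1^{2^Ri}(uv_i^{2^R})$ is hit. So Lemma \ref{ops}(ii) gives
$$\Phi_R(G,v)\equiv\sum_{i>0}\ \sum_{1\leqslant e\leqslant i}g_0\,\bg_1^{2^Re}(u)\,(\bg_1^{i-e}v_i)^{2^R}.$$
Every monomial of $\bg_1^{2^Re}(u)$ is a $2^r$-th power in $S(X)$, so it has the form $u'y^{2^R}$ with $u'$ a divisor of $u$. By Lemma \ref{ops}(iii), $u'\ne u$. Now collect the terms according to the finitely many polynomials $g=g_0u'$.
\end{proof}

\begin{props}\label{chart}
The maps $\rho_Z$ induce an isomorphism
$$\cL(X)/\cL_{l-1}\longrightarrow\bigoplus_{Z:\,Z\oplus X=W}\cM_Z.$$
\end{props}

\begin{proof}
In this proof all families $v$, $v_i$ lie in $S(X)$.

\emph{Step 1. If $G\in\widehat P_m$ and $\res G=0$, then $\Phi_R(G,v)\in\cL_{l-1}$ for all large $R$ and all $v$.}
By Corollary \ref{loc}, $G$ is a finite sum of elements $Sq^i(G')$ with $i>0$ and $G'\in\widehat P$, and of elements $g\,(\bx/x_i)^{-2^a}$ with $g$ a polynomial of degree $m+2^a(l-1)$.

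For large $R$, the product $G'\bx^{2^R}$ is a polynomial and $Sq^i(G')(\bx v)^{2^R}=Sq^i(G'(\bx v)^{2^R})$ is hit. An element of the second kind contributes $gh^{2^a}$, where $h=(\bx/x_i)^{-1}(\bx v)^{2^{R-a}}$ lies in $S(X)$. This product belongs to $\cL_{l-1}$ by Lemma \ref{small}.

\emph{Step 2. Generators.}
Choose $G_1,\ldots,G_p\in\widehat P_m$ whose images under $\res$ form a basis of $\bigoplus_Z(QS(Z))_{m+l}$. Let $F\in\cL(X)$. We claim that for every sufficiently large $R$ there are families $v_i$ with
\begin{equation}\label{eqgen}
F=\sum_{1\leqslant i\leqslant p}\Phi_R(G_i,v_i)\quad\text{modulo }\cL_{l-1}.
\end{equation}

It suffices to treat $F=gw$, with $g$ fixed and $w$ in $S(X)$. Choose $r$ with $2^r>\deg g$, and apply Proposition \ref{span} to $w$. By \eqref{eqJ}, the part in $J_r$ contributes a hit family. The monomials of type b) contribute an element of $\cL_{l-1}$. Those of type a) contribute terms $gu\bx^{-2^r}(\bx v)^{2^R}$, where $u$ runs over a finite set which does not depend on $R$.

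If such a term is nonzero, then the degree of $gu\bx^{-2^r}$ is congruent to $m$ modulo $2^R$. For large $R$ it is therefore equal to $m$. Then $gu\bx^{-2^r}$ differs from a linear combination of the $G_i$ by an element on which $\res$ vanishes. So \eqref{eqgen} follows from Step 1.

\emph{Step 3. Bijectivity.}
Identify each $S(W/Z)$ with $S(X)$. By \eqref{eqres}, the image of the right side of \eqref{eqgen} is
$$\sum_{1\leqslant i\leqslant p}\res G_i\otimes[\bx^{2^R-1}v_i^{2^R}].$$
By Corollary \ref{stab}, every element of $\bigoplus_Z\cM_Z$ has this form, which proves surjectivity. If the image is zero, the same corollary shows that every $v_i$ is hit in $S(X)$. Then Lemma \ref{hitv} with $Y=X$ and Lemma \ref{small} give $F\in\cL_{l-1}$.
\end{proof}

\begin{corls}\label{onemore}
Let $X\subset Y\subset W$ with $\dim Y=l+1$. Let $G\in\widehat P_m$ be fixed, and let $R$ be sufficiently large in terms of $G$. If $v$ is a family in $\A^+S(Y)$, then $\Phi_R(G,v)\in\cL_{l-1}$.
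\end{corls}

\begin{proof}
Take $2^R>m+l$. By Lemma \ref{hitv}, it suffices to consider a product $gh^{2^R}$ with $\deg g<m+2^Rl$ and $h$ in $S(Y)$. Apply Lemma \ref{small} to the space $Y$. It gives $gh^{2^R}\equiv\sum_igh_i^{2^R}$, where $gh_i^{2^R}\in\cL(X_i)$ for some hyperplane $X_i$ of $Y$. By Lemma \ref{rho}(iii), $\rho_Z(gh_i^{2^R})=0$ for every $Z$ of codimension $l$. Proposition \ref{chart}, applied to $X_i$, shows that $gh_i^{2^R}\in\cL_{l-1}$.
\end{proof}

\subsection{Computation of $\cL_l/\cL_{l-1}$}\

\medskip
Suppose that $W=Z\oplus X$ and $\dim X=l\geqslant1$, and let $\eta\in\cM_Z$. By Proposition \ref{chart}, there is a unique class
$$s_{X,Z}(\eta)\in\cL(X)/\cL_{l-1}\subset\cL_l/\cL_{l-1}$$
which is sent to $\eta$ by $\rho_Z$ and to zero by $\rho_{Z'}$ for every other $Z'$ of codimension $l$.

\begin{props}\label{glue}
The linear map $s_{X,Z}$ does not depend on the complement $X$.
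\end{props}

\begin{proof}
One can pass from one complement to any other by changing one basis vector at a time. So it suffices to compare $X=\langle x_1,\ldots,x_l\rangle$ with $X'=\langle x_1+z,x_2,\ldots,x_l\rangle$, where $0\neq z\in Z$. Put
$$Y=X\oplus\langle z\rangle,\qquad E=\prod_{0\neq a\in X}(z+a),\qquad\bar E=\prod_{0\ne a\in X}a.$$

Let $f\in(QS(Z))_{m+l}$. By Corollary \ref{loc}, there is $G\in\widehat P_m$ such that $\res_ZG=f$ and $\res_{Z'}G=0$ for the other complements $Z'$ of $X$. Fix a large $R$. Let $y$ be any family in $S(X)$ with $\deg(Ey)=T/2^{R+1}-l$. Let $y'$ be the family in $S(X')$ obtained from $y$ by substituting $x_1+z$ for $x_1$. Then
$$F=\Phi_R\big(G,\bx(Ey)^2\big)\in\cL(X),\qquad F'=\Phi_R\big(G,\bx(Ey')^2\big)\in\cL(X'),$$
because $G\,(\bx E)^{2^{R+1}}$ is a fixed polynomial.

Since $z$ divides $y+y'$ and $zE=V_X(z)$, Lemma \ref{dick} shows that $\bx(Ey)^2+\bx(Ey')^2$ is hit in $S(Y)$. By Corollary \ref{onemore}, $F$ and $F'$ have the same class modulo $\cL_{l-1}$. By \eqref{eqres} and Lemma \ref{rho}(ii), this class is killed by $\rho_{Z'}$ for all $Z'\neq Z$ of codimension $l$, and $\rho_Z$ sends it to
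$$\eta=f\otimes\big[\bx^{2^{R+1}-1}(\bar Ey)^{2^{R+1}}\big].$$
Hence $s_{X,Z}(\eta)=s_{X',Z}(\eta)$.

It remains to show that these elements $\eta$ span $\cM_Z$. By Corollary \ref{stab}, it is enough to show that every class in $(QS(X))_{T/2^{R+1}-l}$ contains a multiple of $\bar E$. By the same corollary, the class has a representative $\bx^{2^l-1}w^{2^l}$.

Let $e$ be one of the monomials of $\bar E$. It has degree $2^l-1$, so $u=\bx^{2^l-1}/e$ is a monomial. The polynomial $\bar Eu$ is the sum of $\bx^{2^l-1}$ and of other monomials of the same degree, each of which has an exponent less than $2^l-1$. Corollary \ref{stab} now gives $\bar Euw^{2^l}\equiv\bx^{2^l-1}w^{2^l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
Write $s_Z=s_{X,Z}$, and let $1\leqslant l\leqslant k$. The space $\cL_l$ is the sum of the $\cL(X)$ with $\dim X=l$. By Propositions \ref{chart} and \ref{glue}, the map
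$$\sum_Zs_Z:\bigoplus_{\operatorname{codim}Z=l}\cM_Z\longrightarrow\cL_l/\cL_{l-1}$$
is surjective. The maps $\rho_Z$ with $\operatorname{codim}Z=l$ provide a left inverse, so they induce an isomorphism of $\cL_l/\cL_{l-1}$ onto this direct sum. The maps $\rho_Z$ with $\operatorname{codim}Z>l$ vanish on $\cL_l$. By induction on $l$, the map
$$\rho=(\rho_Z)_{Z\neq W}:\cL_k/\cL_0\longrightarrow\bigoplus_{Z\ne W}\cM_Z$$
is an isomorphism. Consequently, for all large $\nu$,
$$\rho:(QP_k)_{m+T}\longrightarrow\bigoplus_{1\leqslant l\leqslant k}\ \bigoplus_{\operatorname{codim}Z=l}(QS(Z))_{m+l}\otimes(QS(W/Z))_{T-l}$$
is an isomorphism. Otherwise we could choose, for infinitely many $\nu$, a nonzero element of its kernel or an element outside its image, and these would form a family contradicting the preceding statement.

By Lemma \ref{rho}(i), $\rho$ commutes with the action of $GL_k$. This group permutes the subspaces of codimension $l$ transitively, and $G_l$ is the stabilizer of $Z_l=\langle x_1,\ldots,x_{k-l}\rangle$, where $x_1,\ldots,x_k$ are again the standard variables. This proves the first assertion.

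Taking invariants, we see that the maps $\rho_{Z_l}$ give an isomorphism
$$(QP_k)_{m+T}^{GL_k}\longrightarrow\bigoplus_{1\leqslant l\leqslant k}(QP_{k-l})_{m+l}^{GL_{k-l}}\otimes(QP_l)_{T-l}^{GL_l}.$$
The map $\rho_{Z_l}$ is induced by the identification $P_k=P_{k-l}\otimes P_l$, so its dual is the multiplication of $D$. This proves the second assertion.
\end{proof}

%======================================
\section{Proof of Theorem \ref{expl}}\label{s4}

In this section $\dim W=k+1$, and we evaluate elements of $S(W)=P_{k+1}$ at the points of the dual space $W^*$. Let $x,z_1,\ldots,z_k$ be a basis of $W$. For a polynomial $g\in\F[z_1,\ldots,z_k]$ of degree at most $d$, not necessarily homogeneous, write
$$\langle g\rangle_d=x^dg(z_1/x,\ldots,z_k/x).$$

\subsection{Some hit polynomials}\

\begin{lems}\label{taylor}
Let $t,M\geqslant1$, $n\geqslant0$ and $d=n+2^{M+t}-1$. Suppose that every monomial of $g\in\F[z_1,\ldots,z_k]$ has degree at least $n$ and less than $n+2^M$. Then
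$$\langle g\rangle_d\equiv\sum_{|\beta|=n}z^\beta x^{2^t-1}\big(\langle\partial_\beta g\rangle_{2^M-1}\big)^{2^t}.$$
\end{lems}

\begin{proof}
We may assume that $g$ is homogeneous of degree $n+e$, where $0\leqslant e<2^M$. Put $q=2^t$ and $L=2^{M+t}$. Expanding $g(z_1^q+z_1,\ldots,z_k^q+z_k)$ gives $\gamma_t^e(g)=\sum_{|\beta|=n}z^\beta(\partial_\beta g)^q$. So the right side in the lemma is $\gamma_t^e(g)x^{L-1-qe}$. By Lemma \ref{ops}(i), it suffices to show that $\bg_t^e(x^{L-1-qe})=x^{L-1-e}$.

Let $b=\bg_t(x)$, so that $x=b+b^q$ and $dx=db$. By the invariance of the formal residue under a change of parameter, the coefficient of $x^{L-1-e}$ in $b^{L-1-qe}$ is
$$\operatorname{Res}\,b^{L-1-qe}x^{e-L}\,dx=\operatorname{Res}\,b^{-1-(q-1)e}(1+b^{q-1})^{e-L}\,db.$$
This is the coefficient of $u^e$ in $(1+u)^e(1+u^L)^{-1}$. It equals $1$ because $e<L$.
\end{proof}

The next lemma is a quantitative form of the case $n=0$, $\dim X=1$ of Theorem \ref{lannes}.

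\begin{lems}\label{lin}
Let $h\in S(W)$ be homogeneous of degree $2^M-1$ and divisible by $x^{2^{M-1}}$, where $0\neq x\in W$. If $h$ vanishes at every point of $W^*$, then $h$ is hit.
\end{lems}

\begin{proof}
We have $h=\langle g\rangle_{2^M-1}$, where $\deg g<2^{M-1}$ and $g$ vanishes on $\F^k$. So $g$ is a sum of terms $(z_i^2+z_i)u$, with $u$ a monomial and $c=2^{M-1}-3-\deg u\geqslant0$. Lemma \ref{taylor}, with $n=0$, $t=1$ and $M-1$ in place of $M$, gives
$$\langle(z_i^2+z_i)u\rangle_{2^M-1}\equiv x\big(z_i(z_i+x)ux^c\big)^2.$$
The right side is hit by Lemma \ref{dick} with $X=\langle x\rangle$.
\end{proof}

\begin{lems}\label{tail}
If $f$ is homogeneous with $\deg f<2^r$, $x\in W$ and $h$ is hit, then $fx^{2^r-1}h^{2^r}$ is hit.
\end{lems}

\begin{proof}
For $e>0$, the element $\bg_1^{2^re}(x^{2^r-1})$ is a multiple of $x^{2^r-1+2^re}$, so it is zero by Lemma \ref{ops}(iii). Hence
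$$fx^{2^r-1}(\bg_1^iv)^{2^r}=f\,\bg_1^{2^ri}(x^{2^r-1}v^{2^r})$$
by Lemma \ref{ops}(ii). For $i>0$ this is hit by Lemma \ref{ops}(i).
\end{proof}

\subsection{A construction of invariants}\

\medskip
Let $k,n,r,N$ be as in Theorem \ref{expl}. Put $M=N-r$ and $d=n+2^N-1$. Then
\begin{equation}\label{eqM}
2^{M-1}\geqslant2^r(k+1)\geqslant4(k+1).
\end{equation}

\begin{lems}\label{crit}
Suppose that every monomial of $g\in\F[z_1,\ldots,z_k]$ has degree at least $n$ and less than $n+2^r(k+1)$. If $\partial_\beta g$ vanishes on $\F^k$ whenever $|\beta|=n$, then $\langle g\rangle_d$ is hit.
\end{lems}

\begin{proof}
Let $|\beta|=n$. By \eqref{eqM}, $\deg\partial_\beta g<2^{M-1}$. So $\langle\partial_\beta g\rangle_{2^M-1}$ is hit by Lemma \ref{lin}. Now apply Lemma \ref{taylor} with $t=r$, and then Lemma \ref{tail}.
\end{proof}

Let $0\neq a\in W^*$, and let $a^\perp\subset W$ be its kernel. Choose $x\in W$ with $x(a)=1$ and a basis $z_1,\ldots,z_k$ of $a^\perp$. Put
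$$\psi=\prod_{1\leqslant i\leqslant k}(x+z_i),\qquad\delta_a=\psi\,x^{2^M-1-k}.$$
The polynomial $\delta_a$ takes the value $1$ at $a$ and the value $0$ at all other points of $W^*$.

\begin{props}\label{sec}
The formula $\sigma_a[f]=[f\,x^{2^r-1}\delta_a^{2^r}]$ defines a linear map
$$\sigma_a:(QS(a^\perp))_n\longrightarrow(QP_{k+1})_d$$
which does not depend on the choice of $x,z_1,\ldots,z_k$.
\end{props}

\begin{proof}
We first show that $[\delta_a]$ depends only on $a$. By Lemma \ref{lin}, $[\delta_a]$ contains every homogeneous polynomial of degree $2^M-1$ which is divisible by $x^{2^{M-1}}$ and takes the same values as $\delta_a$. So it does not depend on the $z_i$.

Let $y$ be another choice for $x$, and put $c=2^{M-1}-k-2$. The polynomials $x(y\psi x^c)^2$ and $x(y\psi y^c)^2$ have degree $2^M-1$ and take the same values as $\delta_a$. By \eqref{eqM}, they are divisible by $x^{2^{M-1}}$ and $y^{2^{M-1}}$ respectively, so they represent the classes defined by $x$ and by $y$. Their sum has the form $x(y(y+x)v)^2$, which is hit by Lemma \ref{dick}.

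By Lemma \ref{tail}, any representative of $[\delta_a]$ may be used in the formula for $\sigma_a$. It remains to compare the factors $x^{2^r-1}$ and $y^{2^r-1}$. Write $y=x+u$ with $u\in a^\perp$, and put $\Psi=\prod_i(1+z_i)^{2^r}$. For $f\in S(a^\perp)_n$ we have
$$f\,(y^{2^r-1}+x^{2^r-1})\,\delta_a^{2^r}=\langle g\rangle_d,\qquad g=f\,\big((1+u)^{2^r-1}+1\big)\,\Psi.$$
The monomials of $g$ have degrees between $n+1$ and $n+2^r(k+1)-1$. In particular $g$ vanishes to order greater than $n$ at the origin. At the other points of $\F^k$, the factor $\Psi$ vanishes to order at least $2^r>n$. By Lemma \ref{crit}, $\langle g\rangle_d$ is hit. So the formula is independent of all choices.

Finally, let $f=Sq^i(f')$ with $f'\in S(a^\perp)$ and $0<i\leqslant n$. Since $i<2^r$, Lemma \ref{ops}(i) gives
$$f\,x^{2^r-1}\delta_a^{2^r}\equiv f'\,\bg_1^i(x^{2^r-1})\,\delta_a^{2^r}.$$
The right side is a scalar multiple of $\langle f'\Psi\rangle_d=\langle f'\rangle_d+\langle f'(\Psi+1)\rangle_d$. The first summand is hit, because $n-1<2^{N-1}$ implies
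$$\langle f'\rangle_d=f'x^{i-1}x^{2^N}=Sq^{2^{N-1}}\big(f'x^{i-1}x^{2^{N-1}}\big).$$
The monomials of $f'(\Psi+1)$ have degrees between $2^r$ and $n+2^rk$. As $\Psi+1$ is a $2^r$-th power and $\deg f'<n<2^r$, we have $\partial_\beta(f'(\Psi+1))=(\partial_\beta f')(\Psi+1)=0$ for $|\beta|=n$. So the second summand is hit by Lemma \ref{crit}. Hence $\sigma_a$ is well defined on classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expl}]
Let $\xi$ be a linear form on $(QP_k)_n$ which represents a nonzero element of $D_{k,n}$. Choose $[f]\in(QP_k)_n^{GL_k}$ with $\xi[f]=1$. For each nonzero $a\in W^*$, a basis of $a^\perp$ identifies $P_k$ with $S(a^\perp)$ and carries $[f]$ to a class $[f_a]$. Since $[f]$ is invariant, $[f_a]$ does not depend on the basis. By Proposition \ref{sec}, the group $GL_{k+1}$ permutes the terms of the sum
$$F=\sum_{0\neq a\in W^*}\sigma_a[f_a].$$
Thus $F\in(QP_{k+1})_d^{GL_{k+1}}$.

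To evaluate $\xi\otimes h_N$ on a polynomial of degree $d$, we take the coefficient of $x_{k+1}^{2^N-1}$, which has degree $n$ in $x_1,\ldots,x_k$, and apply $\xi$. Let $a_0=(0,\ldots,0,1)$. If $a\neq a_0$, then $\delta_a(a_0)=0$, so $\delta_a$ lies in the ideal $(x_1,\ldots,x_k)$. Every monomial of $\delta_a^{2^r}$ then has degree at least $2^r>n$ in these variables, and $\sigma_a[f_a]$ contributes zero. For $a=a_0$, take $x=x_{k+1}$ and $z_i=x_i$. The coefficient is then $f$.

Therefore $(\xi\otimes h_N)(F)=\xi[f]=1$, and the product of the class of $\xi$ with $h_N$ is nonzero.
\end{proof}

%======================================
\end{document}
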